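# A short proof of the Maz'ya–McOwen Lipschitz regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maz'ya and McOwen proved Lipschitz estimates for $\operatorname{div}(A\nabla u)=0$ when $A$ is square-Dini continuous at a point and an associated linear ODE is uniformly stable. We give a short proof of both their pointwise theorem and their theorem in a neighborhood. A suitable average of the gradient and the flux satisfies an exact first-order identity, and one harmonic comparison controls the error term. The same argument shows that the hypotheses on the ODE are necessary. One clause of the original statement, $C^1$ regularity under stability alone, is false. We give a counterexample and prove the sharp replacement.

## 1. Statement and background

Let $n\ge2$. Write $B_r$ and $S_r$ for the ball and sphere of radius $r$ about $0\in\mathbb R^n$, and put $\theta=x/|x|$. The mean of $F$ over $U$ is $\langle F\rangle_U$, and
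$$\|F\|_r=\langle |F|^2\rangle_{B_r}^{1/2}.$$

Throughout, $A$ is a real measurable matrix field on $B_1$ with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le\lambda^{-1}$. We assume it is square-Dini continuous at $0$:
$$A=I+H,\qquad |H(x)|\le\omega(|x|),\qquad \omega\text{ nondecreasing},\qquad \int_0^1\omega(r)^2\,\frac{dr}r<\infty .$$
Any other ball reduces to $B_1$ by dilation. A *solution in $B_\rho$* is a weak solution $u\in H^1(B_\rho)$ of $\operatorname{div}(A\nabla u)=0$, identified with its continuous representative.

Set $K=I-n\theta\theta^T$. Since $K$ has spherical mean zero, we may define
$$R(r)=\langle KA\rangle_{S_r}=\langle KH\rangle_{S_r}.$$
The Maz'ya–McOwen system is
$$r\phi'(r)=R(r)\phi(r),\tag{1}$$
that is, $d\phi/dt+R\phi=0$ with $t=-\log r$. In [1, 2], $A$ is symmetric and $R$ is written as the mean of $A-nA\theta\otimes\theta$. This outer product must be read as $\theta(A\theta)^T$; see Example 2.

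Let $\Phi(r,s)$ be the propagator of (1), so that $\phi(r)=\Phi(r,s)\phi(s)$. We use three conditions.

- **(S)** Uniform stability: $|\Phi(r,s)|\le L$ for $0<r\le s\le1$.
- **(AC)** Asymptotic constancy: every solution of (1) has a finite limit as $r\to0$.
- **(G)** $A$ is locally Lipschitz in $B_1\setminus\{0\}$, with $|\nabla A(x)|\le\Lambda/|x|$.

By linearity, (S) is equivalent to the usual $\varepsilon$–$\delta$ definition. Since $R$ is bounded, it is enough to check it for small $s$.

**Theorem A.** *Assume* (S). *Let $u$ be a solution in $B_\rho$, where $0<\rho\le1$.*

**(a)** *For $|x|\le\rho/2$,*
$$|u(x)-u(0)|\le C\,\frac{|x|}{\rho}\,\|u\|_\rho .$$

**(b)** *If* (G) *holds, then $u$ is Lipschitz on $\overline{B}_{\rho/2}$, it is $C^1$ away from $0$, and*
$$|\nabla u(x)|\le \frac C\rho\,\|u\|_\rho\qquad\text{for }0<|x|\le\rho/2 .$$

**(c)** *If* (AC) *holds, then $u$ is differentiable at $0$ and*
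$$\nabla u(0)=\lim_{r\to0}\frac nr\langle u\theta\rangle_{S_r}.$$
*If both* (AC) *and* (G) *hold, then $u\in C^1(B_\rho)$.*

*The constants depend only on $n,\lambda,\omega,L$, and in* (b) *also on $\Lambda$.*

**Theorem B.**

**(i)** *If the estimate in* (a) *holds with one constant for all small $\rho$ and all solutions in $B_\rho$, then* (S) *holds.*

**(ii)** *Assume* (S). *If, for all small $\rho$, every solution in $B_\rho$ is differentiable at $0$, then* (AC) *holds.*

### Previous results

Solutions are $C^1$ when the coefficients are Dini continuous (Hartman–Wintner [4]) or have Dini mean oscillation (Dong–Kim [5]). Neither condition follows from the hypotheses above; see the examples in [2].

Part (a) and the first assertion of (c) are the main theorem of Maz'ya and McOwen's paper [1], restated as Theorem 1 of [2]. Part (b), with $2\rho$ in place of $\rho$, is Theorem 2 of [2], where it is deduced from [1].

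The only proof I know of is the original one. It splits $u=u_0(|x|)+v(|x|)\cdot x+w$ and extends the problem to $\mathbb R^n$. It then uses:

- $L^p$ estimates on annuli for the Newtonian potential with its low spherical harmonics removed;
- a perturbation theory for a $2n\times2n$ system with exponentially growing modes;
- a fixed-point argument coupling that system to a Poisson equation for $w$.

The later growth estimate [3] follows the same scheme.

### What is new

The proof in Section 2 needs none of these three ingredients and uses no result from [1, 2, 3]. It rests on one identity, (2), and two inequalities at a single scale, (5) and (6). Textbook interior estimates enter only at the end, to turn mean bounds into pointwise bounds. We do not need symmetry of $A$, or the auxiliary assumption in [1] that $\omega(r)r^{\kappa-1}$ is nonincreasing for some $\kappa>0$.

Theorem 2 of [2] also asserts that (S) and (G) alone imply $u\in C^1$. **That clause is false**, as Example 1 shows. Theorems A and B give the exact correction: under (S) and (G), all local solutions are $C^1$ if and only if (AC) holds. Every other assertion of Theorems 1 and 2 of [2] is contained in Theorem A. To my knowledge, Theorem B is new for general coefficients.

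The harmonic comparison is Campanato's method [6]. Square-summing its errors over scales appears, in a boundary setting, in David–Li–Mayboroda [7]. Tracking the first spherical moment of $u$ is the idea of [1], and pairing averages of the gradient and the flux is familiar from homogenization.

## 2. Proof of Theorem A

Let $u$ be a solution in $B_\rho$. For $0<r\le\rho$ define
$$y(r)=\Big\langle \nabla u+\frac1nH\nabla u\Big\rangle_{B_r},\qquad N(r)=\|\nabla u\|_r,\qquad E(r)=\|\nabla u-y(r)\|_r .$$
Then $N\le E+|y|$. At radii where $\omega\le1$, we also have $|y|\le2N$ and $E\le3N$. The main task is to bound $N$.

### Step 1. An exact identity

We claim that $y$ is locally absolutely continuous on $(0,\rho]$ and that
$$\boxed{\,r\,y'(r)=\langle KH\nabla u\rangle_{S_r}\,}\qquad\text{for a.e. }r.\tag{2}$$

Let $p(r)=\langle\nabla u\rangle_{B_r}$ and $q(r)=\langle A\nabla u\rangle_{B_r}$, so that $y=\frac{n-1}np+\frac1nq$. By polar coordinates, $p$ and $q$ are locally absolutely continuous, and almost everywhere
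$$\langle\nabla u\rangle_{S_r}=p+\frac rn\,p',\qquad \langle A\nabla u\rangle_{S_r}=q+\frac rn\,q'.$$
The divergence theorem gives
$$rp=n\langle u\theta\rangle_{S_r},\qquad q=n\langle\theta\theta^TA\nabla u\rangle_{S_r}.\tag{3}$$
To obtain the second formula for a.e. $r$, test the equation with $x_i\eta(|x|)$ and let the cutoff $\eta$ tend to the indicator of $[0,r]$. Differentiating the first formula gives $p+rp'=n\langle\theta\theta^T\nabla u\rangle_{S_r}$. Hence
$$\langle KA\nabla u\rangle_{S_r}=\frac1n\,rq',\qquad \langle K\nabla u\rangle_{S_r}=-\frac{n-1}{n}\,rp'.$$
Subtracting proves (2).

Thus $y$ solves (1) with a forcing term:
$$ry'=Ry+f,\qquad f(r)=\big\langle KH\,(\nabla u-y(r))\big\rangle_{S_r}.$$
By variation of constants,
$$y(r)=\Phi(r,s)y(s)-\int_r^s\Phi(r,\tau)f(\tau)\,\frac{d\tau}\tau\qquad(0<r\le s\le\rho).\tag{4}$$

### Step 2. Two inequalities at one scale

We show that, with $C=C(n)$,
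$$E(r/2)\le\tfrac12E(r)+C\omega(r)N(r),\tag{5}$$
$$\int_{r/2}^r|f(s)|\,\frac{ds}s\le C\omega(r)\big(E(r)+\omega(r)N(r)\big).\tag{6}$$

*Proof of (5).* Write $u=h+w$, with $h$ harmonic in $B_r$ and $w\in H^1_0(B_r)$. Testing both equations with $w$ gives
$$\int_{B_r}|\nabla w|^2=-\int_{B_r}H\nabla u\cdot\nabla w,$$
so $\|\nabla w\|_r\le\omega(r)N(r)$. By the mean value property,
$$|y(r/2)-\nabla h(0)|=\Big|\Big\langle\nabla w+\frac1nH\nabla u\Big\rangle_{B_{r/2}}\Big|\le C\omega(r)N(r).$$

Expand $\nabla h-y(r)$ in homogeneous harmonic polynomials. Terms of different degrees are orthogonal on balls about $0$, and halving the radius multiplies the norm of the term of degree $j$ by $2^{-j}$. Therefore
$$\|\nabla h-\nabla h(0)\|_{r/2}\le\tfrac12\|\nabla h-y(r)\|_r\le\tfrac12E(r)+\tfrac12\omega(r)N(r).$$
Since $\|\nabla w\|_{r/2}\le2^{n/2}\|\nabla w\|_r$, the triangle inequality gives (5).

*Proof of (6).* Polar coordinates and Cauchy–Schwarz give
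$$\int_{r/2}^r\langle|F|\rangle_{S_s}\,\frac{ds}s\le C\|F\|_r .$$
Together with (2), this yields $|y(s)-y(r)|\le C\omega(r)N(r)$ for $r/2\le s\le r$. For a.e. such $s$ we therefore have
$$|f(s)|\le C\omega(r)\Big(\big\langle|\nabla u-y(r)|\big\rangle_{S_s}+\omega(r)N(r)\Big).$$
Integrating proves (6).

### Step 3. Summation over scales

Put
$$r_k=2^{-k}\rho,\qquad \varepsilon=\varepsilon(\rho)=\Big(\sum_{k\ge0}\omega(r_k)^2\Big)^{1/2}.$$
For $\rho\le1/2$ we have $\varepsilon(\rho)^2\le\frac1{\log2}\int_0^{2\rho}\omega^2\,\frac{dr}r$, so $\varepsilon(\rho)\to0$ as $\rho\to0$. Suppose for now that $\varepsilon\le1$, and set
$$M_m=\max_{0\le k\le m}N(r_k),\qquad X_m=\Big(\sum_{k=0}^mE(r_k)^2\Big)^{1/2}.$$

Taking $\ell^2$ norms in (5) gives $X_m\le E(\rho)+\frac12X_m+C\varepsilon M_m$. Hence
$$X_m\le6N(\rho)+C\varepsilon M_m.\tag{7}$$
Summing (6) and using Cauchy–Schwarz gives
$$\int_{r_m}^\rho|f|\,\frac{ds}s\le C\varepsilon(X_m+\varepsilon M_m)\le C\varepsilon M_m.\tag{8}$$

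We now use (S) for the first time. By (4), (7) and (8),
$$N(r_m)\le X_m+|y(r_m)|\le(6+2L)N(\rho)+C(1+L)\varepsilon M_m.$$
The right side is nondecreasing in $m$, so it also bounds $M_m$. Choose $\rho_0$ with $\varepsilon(\rho_0)\le1$ and $C(1+L)\varepsilon(\rho_0)\le\frac12$. For $\rho\le\rho_0$ we obtain $M_m\le(12+4L)N(\rho)$ for every $m$.

Passing to radii between the $r_k$ costs a factor $2^{n/2}$. Allowing $\rho_0<\rho\le1$ costs a factor $\rho_0^{-n/2}$. We have proved the central estimate
$$\|\nabla u\|_r\le C\|\nabla u\|_\rho\qquad(0<r\le\rho\le1).\tag{9}$$

Letting $m\to\infty$ in (7) and (8), for small $\rho$, also shows that $E(r_k)\to0$ and $\int_0^\rho|f|\,ds/s<\infty$.

Suppose now that (AC) holds. Then the first term in (4) converges as $r\to0$, so for every $s$,
$$\limsup_{r,r'\to0}|y(r)-y(r')|\le2L\int_0^s|f|\,\frac{d\tau}\tau .$$
Letting $s\to0$ shows that $y$ has a limit $\ell$. Since $E(r_k)\to0$, it follows that
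$$\|\nabla u-\ell\|_r\to0\qquad\text{as }r\to0.\tag{10}$$

### Step 4. From means to point values

We use three classical interior estimates for a weak solution $v$ of a uniformly elliptic equation in divergence form.

1. *Caccioppoli's inequality.* For a solution in $B_r$, $\|\nabla v\|_{3r/4}\le Cr^{-1}\|v\|_r$.

2. *The De Giorgi–Nash estimate* [8, Theorem 8.24], combined with Poincaré's inequality. For a solution in $B_{3/2}$ and some $\alpha=\alpha(n,\lambda)>0$,
$$\|v-v(0)\|_{C^\alpha(\overline B_{5/4})}\le C\|\nabla v\|_{3/2}.$$

3. *The Schauder estimate* [8, §8.11]. The solution is locally $C^{1,1/2}$ wherever the coefficients are Lipschitz. If they are Lipschitz on $U=\{\frac12<|x|<\frac54\}$, then on $D=\{\frac34\le|x|\le1\}$,
$$\|v\|_{C^{1,1/2}(D)}\le C\sup_U|v|.$$
Here $C$ also depends on the Lipschitz constant.

For $0<r\le\rho/2$, let
$$u_r(x)=\frac{u(rx)-u(0)}r .$$
This function solves the equation with coefficients $A(rx)$. By (9) and Caccioppoli's inequality,
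$$\|\nabla u_r\|_{3/2}=N(3r/2)\le CN(3\rho/4)\le C\rho^{-1}\|u\|_\rho .$$
So the norm of $u_r$ in $C^\alpha(\overline B_{5/4})$ is at most $C\rho^{-1}\|u\|_\rho$. Evaluating on $S_1$ proves (a).

Under (G), the coefficients $A(rx)$ are Lipschitz on $U$ uniformly in $r$. Hence the same bound holds in $C^{1,1/2}(D)$. Evaluating $\nabla u_r$ on $S_1$ proves the gradient estimate in (b). Since $u$ is continuous at $0$, it is Lipschitz on $\overline B_{\rho/2}$.

Under (AC), (10) says that $\nabla u_r\to\ell$ in $L^2(B_1)$. Also $u_r(0)=0$. By Arzelà–Ascoli, $u_r\to\ell\cdot x$ uniformly on $\overline B_1$. This means that $u$ is differentiable at $0$ with $\nabla u(0)=\ell$. The formula in (c) follows from (3), because $p(r)\to\ell$.

If (G) holds as well, Arzelà–Ascoli gives convergence in $C^1(D)$. Thus $\nabla u(x)\to\ell$ as $x\to0$, and $u\in C^1(B_\rho)$. ∎

This completes the proof of the main theorem. The remaining sections concern its sharpness.

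## 3. Proof of Theorem B

In both cases, (9) holds for all small $\rho$ with a uniform constant. In case (ii) this was proved above. In case (i), apply (a) to $u-\langle u\rangle_{B_\rho}$. Poincaré's inequality gives $|u(x)-u(0)|\le C|x|N(\rho)$ on $B_{\rho/2}$. Caccioppoli's inequality then gives (9) for $r\le3\rho/8$, and (9) is trivial for larger $r$.

Given $\xi\in\mathbb R^n$ and a small $\rho$, let $u$ be the solution in $B_\rho$ with boundary values $\xi\cdot x$. Then $p(\rho)=\xi$. Testing with $u-\xi\cdot x$ gives $N(\rho)\le\lambda^{-2}|\xi|$. Recall that (8) did not use (S). From (8), (9) and the definition of $y$,
$$|y(r)|\le C|\xi|,\qquad |y(\rho)-\xi|+\int_0^\rho|f|\,\frac{ds}s\le C\varepsilon(\rho)|\xi| .$$
Now (4) yields
$$|y(r)-\Phi(r,\rho)\xi|\le C\varepsilon(\rho)\,|\xi|\max_{r\le s\le\rho}|\Phi(r,s)|.\tag{11}$$

**(i)** Fix a small $\rho_1$. For $r\le\rho_1$ put $L_r=\max_{r\le s\le\rho_1}|\Phi(r,s)|$, which is finite. Applying (11) for all unit vectors $\xi$ and all $\rho\in[r,\rho_1]$ gives
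$$L_r\le C+C\varepsilon(\rho_1)L_r .$$
If $\rho_1$ is small enough, then $L_r\le2C$ for every $r$. This is (S).

**(ii)** Let $\phi$ solve (1). It is bounded by (S). Take $\xi=\phi(\rho)$. Since $u$ is differentiable at $0$, (3) shows that $p(r)$ converges as $r\to0$. So does $y(r)$, because $|y-p|\le\omega N\to0$. By (11),
$$\limsup_{r,r'\to0}|\phi(r)-\phi(r')|\le CL\,\varepsilon(\rho)\sup|\phi| .$$
Letting $\rho\to0$ proves (AC). ∎

## 4. Gilbarg–Serrin coefficients and two examples

For the Gilbarg–Serrin coefficients $A=I+g(r)\theta\theta^T$, we have $R=-\frac{n-1}{n}\,gI$. Therefore
$$\Phi(r,s)=\exp\Big(\frac{n-1}n\int_r^sg(\tau)\,\frac{d\tau}\tau\Big)I.\tag{12}$$
So (S) says that these integrals are bounded above, and (AC) says that $\int_0^1g\,d\tau/\tau$ converges in $[-\infty,\infty)$. Theorem A thus also gives Proposition 1 of [2], with (AC) added to its $C^1$ clause.

In the examples, $t=-\log r$ and a dot denotes $d/dt$. We work in a ball small enough that $t$ is large.

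### Example 1. Conditions (S) and (G) do not imply differentiability

Define
$$\psi=2+\sin\log t,\qquad z=\psi-\frac{\dot\psi}{n-1},\qquad g=\frac{\psi}{z-\dot z}-1,$$
and let
$$A=I+g\,\theta\theta^T,\qquad u(x)=x_1\,z(t).$$
Then $u=Z(r)\theta_1$ with $Z=rz$ and $Z'=z-\dot z$. We compute
$$\big(r^{n-1}(1+g)Z'\big)'=(r^{n-1}\psi)'=(n-1)r^{n-3}Z .$$
This is the equation $\operatorname{div}(A\nabla u)=0$ away from $0$. Since $\nabla u$ is bounded and $n\ge2$, cutting off test functions near $0$ shows that $u$ is a weak solution in the whole ball.

Next,
$$g=\frac n{n-1}\,\frac{\dot\psi}{\psi}+O(t^{-2})=O(t^{-1}),\qquad \dot g=O(t^{-2}).$$
So $A$ is square-Dini continuous at $0$ and satisfies (G). Since $1\le\psi\le3$ and $t^{-2}$ is integrable, (12) gives (S). However, along the positive $x_1$-axis,
$$\frac{u(x)-u(0)}{|x|}=2+\sin\log t+o(1),$$
which has no limit. Thus $u$ is not differentiable at $0$.

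This disproves the $C^1$ clauses of Theorem 2 and Propositions 1 and 2 of [2]. The argument given there applies the gradient estimate to the difference of solutions of two different mollified equations. That difference need not solve either equation.

### Example 2. The order of the outer product is forced

For symmetric $A$, reading $A\theta\otimes\theta$ as $(A\theta)\theta^T$ replaces $R$ by $R^T$. This changes nothing for Gilbarg–Serrin coefficients, but in general it makes the theorem false.

Let $n=2$ and let $J$ be rotation by $\pi/2$. Set
$$e=(\cos\log t,\ \sin\log t),\qquad \nu=Je,\qquad a=te,\qquad u=a(t)\cdot x .$$
Then $u\in H^1$, and $u$ is not Lipschitz at $0$. We have $\dot a=(I+J)e$ and
$$v:=\nabla u=a-\theta\theta^T\dot a .$$
The field $G=-J\nabla(Ja\cdot x)=v-K\dot a$ is divergence free. Define
$$H_0=-\frac1t\Big(K(I+J)-4(\nu\cdot K\nu)\,\nu\nu^T\Big),\qquad b=H_0\theta\theta^T\dot a,$$
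$$H_1=\frac{bv^T+vb^T-(b\cdot v)I}{|v|^2}.$$
Both matrices are symmetric, since $KJ$ is symmetric in the plane. They satisfy $H_0=O(t^{-1})$ and $H_1=O(t^{-2})$. Also $H_0a=-K\dot a$ and $H_1v=b$.

It follows that $A=I+H_0+H_1$ satisfies $A\nabla u=G$, so $u$ is a solution. The field $A$ is square-Dini continuous at $0$. It satisfies (G) because its derivatives in $t$ and $\theta$ are bounded.

Using $K^2=I$ and $\langle(\nu\cdot K\nu)K\nu\rangle_{S_r}=\nu/2$, we find
$$R=-t^{-1}\big(ee^T-\nu\nu^T+J\big)+O(t^{-2}).$$
Write $\phi=\alpha e+\beta\nu$. The transposed system $\dot\phi+R^T\phi=0$ becomes
$$\dot\alpha=\frac{\alpha+2\beta}t+O(t^{-2}|\phi|),\qquad \dot\beta=-\frac{2\alpha+\beta}t+O(t^{-2}|\phi|).$$
The positive definite form $Q=\alpha^2+\alpha\beta+\beta^2$ then satisfies $|\dot Q|\le Ct^{-2}Q$. So the transposed system is uniformly stable, although $u$ is not Lipschitz at $0$.
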